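\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Weighted Estimates for Mikhlin Multipliers]{Sharp Weighted Estimates for Operator-Valued Mikhlin Multipliers}
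\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal power of the Muckenhoupt characteristic in the operator-valued Mikhlin theorem on UMD spaces, for symbols that are continuous away from the origin. The power is an explicit function of $p$, the type of the domain and the cotype of the target. It does not depend on the dimension, and it is the same for weights with respect to cubes and to rectangles. In the scalar case with $p=2$ it equals $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Mikhlin's multiplier theorem remains true with Muckenhoupt weights, and it remains true for operator-valued symbols. This paper is about the size of the constant when both extensions are made at once. Let $\cQ_n$ and $\cR_n$ be the axis-parallel cubes and rectangles in $\IR^n$, and let $\cC_n$ be one of these two families. For $p\in(1,\infty)$ the class $\cA_p(\cC_n)$ consists of the weights with
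\[
[\omega]_{\cA_p(\cC_n)}\coloneqq\sup_{R\in\cC_n}\av{\omega}_R\av{\omega^{-1/(p-1)}}_R^{p-1}<\infty,
\]
where $\av{\cdot}_R$ is the average over $R$. The scalar weighted theory is due to Kurtz \cite{Kur} and Kurtz/Wheeden \cite{KW}. The unweighted operator-valued theory, in which the spaces are UMD and bounds become $\cR$-bounds, was developed in \cite{Wei,SW,GW}.

Fackler, Hyt\"onen and Lindemulder \cite{FHL} combined the two. For a symbol $m$ with values in $\mathcal B(X,Y)$ put $\IR^n_*=(\IR\setminus\{0\})^n$ and
\begin{align*}
\|m\|_{\fM(\cR_n)}&\coloneqq\max_{|\beta|_\infty\le1}\cR\{|\xi|^{|\beta|}\partial^\beta m(\xi):\xi\in\IR^n_*\},\\
\|m\|_{\fM(\cQ_n)}&\coloneqq\max_{|\beta|\le n}\cR\{|\xi|^{|\beta|}\partial^\beta m(\xi):\xi\ne0\}.
\end{align*}
The derivatives are required to be continuous on the indicated sets. By \cite[Theorems 1.1 and 1.2]{FHL}, the multiplier operator $T_m$ is bounded on $L^p_\omega$ if $\|m\|_{\fM(\cC_n)}<\infty$ and $\omega\in\cA_p(\cC_n)$.

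For rectangles, their proof gives a power of the characteristic that grows with the dimension. At $p=2$ it is $3n+2$ \cite[Section 5.3]{FHL}. For cubes, their estimate involves the $\cA_{p/r}$-characteristic and a constant with unspecified dependence on $r>1$. If $m$ has additional derivatives, then $T_m$ is a Calder\'on--Zygmund operator and the power $\max\{1,\frac1{p-1}\}$ is available \cite{MV,Lor}. For scalar symbols on the line, Lerner's theorem on Marcinkiewicz multipliers \cite{Ler} gives the power $\frac{p'}2+\max\{1,\frac1{p-1}\}$. Liu and Wang \cite{LW} recently showed that this is optimal for the Marcinkiewicz class.

The answer for the Mikhlin class is
\[
\alpha(p,t,q)\coloneqq\max\Bigl\{1+\frac\mu t,\ \frac1{p-1}+\frac\mu{q'}\Bigr\},\qquad \mu\coloneqq\min\Bigl\{1,\frac1{p-1}\Bigr\}.
\]

\begin{theorem}\label{thm:upper}
Let $X$ and $Y$ be UMD spaces, $X$ of type $t\in(1,2]$ and $Y$ of cotype $q\in[2,\infty)$. Let $p\in(1,\infty)$, $\cC_n\in\{\cQ_n,\cR_n\}$ and $\omega\in\cA_p(\cC_n)$. If $m$ is continuous on $\IR^n\setminus\{0\}$, then
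\[
\|T_m\|_{L^p_\omega(\IR^n;X)\to L^p_\omega(\IR^n;Y)}\lesssim_{X,Y,n,p,t,q}[\omega]_{\cA_p(\cC_n)}^{\alpha(p,t,q)}\,\|m\|_{\fM(\cC_n)}.
\]
\end{theorem}

The power is optimal for every pair of spaces. Let $t_X$ be the supremum of the types of $X$, and $q_Y$ the infimum of the cotypes of $Y$.

\begin{theorem}\label{thm:lower}
Let $X,Y$ be nonzero UMD spaces, $p\in(1,\infty)$ and $\cC_n\in\{\cQ_n,\cR_n\}$. For each $A\ge1$ there are a smooth symbol $m$ and a weight $\omega$ with $\|m\|_{\fM(\cC_n)}\le1$, $[\omega]_{\cA_p(\cC_n)}\le A$ and
\[
\|T_m\|_{L^p_\omega(\IR^n;X)\to L^p_\omega(\IR^n;Y)}\gtrsim_{X,Y,n,p}A^{\alpha(p,t_X,q_Y)}.
\]
\end{theorem}

Thus $\alpha(p,t_X,q_Y)$ is the infimum of the valid powers, and the two bounds match up to a constant when $t_X$ and $q_Y$ are attained. In the scalar case and in Hilbert spaces the optimal power is
\[
\max\{1,\tfrac1{p-1}\}+\tfrac12\min\{1,\tfrac1{p-1}\},
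\]
so the linear $\cA_2$-bound fails already for $n=1$. For $X=Y=\ell^s$ and $p=2$ it is $2-1/\max\{s,s'\}$. The smallest power that works in all UMD spaces is $p'$.

The continuity assumption in Theorem \ref{thm:upper} is automatic if $\cC_n=\cQ_n$ or $n=1$. In the remaining case, \cite[Theorem 1.1]{FHL} also allows jumps across the coordinate hyperplanes, and so covers products of Hilbert transforms. For such symbols we obtain the following bound, whose power at $p=2$ is less than $n+1$. We do not determine the optimal power for this larger class.

\begin{corollary}\label{cor:jumps}
If $\cC_n=\cR_n$ and the continuity of $m$ across the coordinate hyperplanes is not assumed, then Theorem \ref{thm:upper} holds with the power $\alpha(p,t,q)+(n-1)\max\{1,\frac1{p-1}\}$.
\end{corollary}

Let us mention some related sharp results. Honz\'ik and Lerner \cite{HL}, and independently K.~Li as reported there, obtained the optimal $\cA_2$-power $3/2$ for rough homogeneous singular integrals with bounded angular part. That class neither contains nor is contained in ours. Bai, Guo and Xu \cite{BGX} found optimal powers for scalar multipliers on weighted Triebel--Lizorkin spaces under Herz conditions. For rectangular weights, even the strong maximal operator fails the linear bound \cite{Ler26}; see also \cite{OR}.

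In Section \ref{sec:disc} we replace $T_m$ by a sum over pairs of dyadic cubes, sorted by their relative position. The unweighted estimates there follow the method of Girardi and Weis \cite{GW}. The pieces are treated by the quantitative $\cA_2$-theorem when the cubes are close, as in \cite{HRT}. What remains is a positive sum over pairs on which both weights concentrate. In Section \ref{sec:upper} we use either the type or the cotype on each pair, according to which weight doubles first on the ancestors. A weight-dependent choice between the two arguments also occurs in \cite{HL}. The dimension disappears because concentration in several directions is rare, which is proved in Section \ref{sec:pack}. Section \ref{sec:lower} contains the examples. Perturbed power weights and Riesz products are used for a similar purpose in \cite{LW}, and lacunary symbols in \cite{BGX}.

\section{Preliminaries}

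\subsection{The Basic Setting}

Banach spaces are complex, and \cite{HNVW} is our reference for UMD, type, cotype and $\cR$-boundedness. We write $\IN=\{0,1,\dots\}$ and $|k|=k_1+\dots+k_n$ for $k\in\IN^n$. The letters $c,C$ denote positive constants. Like all implicit constants, they depend only on $X,Y,n,p,t,q$. The $\epsilon_i$ are independent random signs on a probability space $\Omega$.

Let $\cD=\bigcup_j\cD_j$ be the standard dyadic cubes, with side length $\ell(P)=2^{-j}$ for $P\in\cD_j$. Put $P\dotplus\nu=P+\ell(P)\nu$ for $\nu\in\IZ^n$. For a finitely supported family $(x_P)$ in a Banach space $Z$ let
\[
\|(x_P)\|_*\coloneqq\Bigl\|\sum_{P\in\cD}\epsilon_Px_P\one_P\Bigr\|_{L^2(\Omega\times\IR^n;Z)}.
\]
Finally, let $\gamma_0=\{0\}$ and $\gamma_s=\{\nu\in\IZ:2^{s-1}\le|\nu|<2^s\}$ for $s\ge1$. Every UMD space $Z$ has the following properties.

\begin{enumerate}[label=(U\arabic*)]
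\item $\|\hat h\|_{\ell^r(\IZ^n;Z)}\lesssim\|h\|_{L^2(\IT^n;Z)}$ for all sufficiently large $r<\infty$ \cite{Bou88}.
\item The Fourier projections $\Delta_s$ onto $\gamma_s$ form an unconditional decomposition of $L^u(\IT;Z)$ for $1<u<\infty$ \cite{Bou86}.
\item $\|(x_{P\dotplus\nu})_P\|_*\lesssim\log(2+|\nu|)\|(x_P)\|_*$. This is Figiel's theorem on translations of the Haar system \cite{Fig}.
\item $Z$ is $K$-convex. Hence $Z$ has type $t$ if and only if $Z^*$ has cotype $t'$, and taking adjoints of operators between UMD spaces preserves $\cR$-bounds up to a constant.
\end{enumerate}

\subsection{Calder\'on--Zygmund operators}

We need the vector-valued $\cA_2$-theorem with linear dependence on the Dini norm; see \cite[Section 6]{Lor} or \cite[Vol.~III, Chapter 11]{HNVW}. For the modulus of continuity $\min\{1,\lambda\tau\}$ it reads as follows.

\begin{theorem}\label{thm:A2}
Let $\lambda\ge2$. Let $T\colon L^2(\IR^n;X)\to L^2(\IR^n;Y)$ have norm at most one and a kernel with $\|K(x,y)\|\le|x-y|^{-n}$ and $\|\nabla K(x,y)\|\le\lambda|x-y|^{-n-1}$. Then $T$ is of weak type $(1,1)$ with constant $\lesssim\log\lambda$, and
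\[
\|T\|_{L^p_\omega\to L^p_\omega}\lesssim\log\lambda\cdot[\omega]_{\cA_p(\cQ_n)}^{\max\{1,1/(p-1)\}}.
\]
\end{theorem}

\subsection{Weights and Lattices}

Let $[w]_{\cA_s(\cC_n)}\le B$ and $E\subset R\in\cC_n$. The sharp reverse H\"older inequality \cite{HPR} states that $\av{w^{1+c/B}}_R\le2\av w_R^{1+c/B}$. For rectangles it follows from the case of cubes by dilating the coordinates. Together with H\"older's inequality this gives
\begin{equation}\label{eq:w}
B^{-1}\Bigl(\frac{|E|}{|R|}\Bigr)^s\le\frac{w(E)}{w(R)}\lesssim\Bigl(\frac{|E|}{|R|}\Bigr)^{c/B}.
\end{equation}

The triples $3I$ of the dyadic intervals fall into three dyadic systems \cite{LN}. Their products are $3^n$ systems of rectangles, which we call \emph{lattices}. For a dyadic or lattice rectangle $R$ and $k\in\IN^n$, we denote by $R^{(k)}$ its ancestor whose $i$th side is $2^{k_i}$ times as long.

The \emph{$w$-packing constant} of a family $\mathcal F$ of cubes from one system is the least $\Pi$ such that $\sum_{Q\in\mathcal F,\,Q\subset Q_0}w(Q)\le\Pi w(Q_0)$ for every cube $Q_0$ of that system. For $F\ge0$ put $F_Q^*=\sup_{Q'\supset Q}w(Q')^{-1}\int_{Q'}Fw$, the supremum being over cubes of the same system. Carleson's embedding theorem gives
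\begin{equation}\label{eq:carl}
\sum_{Q\in\mathcal F}(F_Q^*)^sw(Q)\lesssim\Pi\|F\|_{L^s_w}^s.
\end{equation}
If $w=1$, then $\mathcal F$ is \emph{sparse}: there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/\Pi$ \cite[Lemma 6.3]{LN}.

The next lemma is a form of the summation conditions of \cite{FKP,Buc}.

\begin{lemma}\label{lem:filt}
Let $[w]_{\cA_s(\cC_n)}\le B$, $R\in\cC_n$ and $\lambda\ge2$. Let $w_i$ be the conditional expectations of $w$ with respect to successively finer finite partitions of $R$, with $w_0=\av w_R$. Then $U_i=\{w_i\ge\lambda w_{i-1}\}$ satisfies
\[
\sum_i|U_i|\lesssim\frac{\log B}\lambda|R|,\qquad\sum_iw(U_i)\lesssim\frac B{\log\lambda}w(R).
\]
\end{lemma}

\begin{proof}
Put $\rho_i=w_i/w_{i-1}$. Telescoping and Jensen's inequality give
\begin{align*}
\sum_i\int_R(\rho_i-1-\log\rho_i)&\le\int_R\log\frac{\av w_R}w\le|R|\log B,\\
\sum_i\int_Rw_{i-1}(\rho_i\log\rho_i-\rho_i+1)&\le\int_Rw\log\frac w{\av w_R}\lesssim Bw(R).
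\end{align*}
The last step is the reverse H\"older inequality. The integrands on the left are nonnegative. On $U_i$ they are $\gtrsim\lambda$ and $\gtrsim w_i\log\lambda$, respectively.
\end{proof}

\section{Discretization of the Multiplier}\label{sec:disc}

In this section $X,Y,m$ are as in Theorem \ref{thm:upper} and $\|m\|_{\fM(\cC_n)}=1$. We call $\beta$ \emph{admissible} if it occurs in the definition of this norm. We fix $r>\max\{p,p'\}$ such that (U1) holds in $Y$, $X^*$ and $L^2(\Omega\times\IR^n;Y)$.

\subsection{A Discrete Model}

We partition $\IZ^n$ into sets $\Gamma_k$ and fix a direction $\be$.
\begin{itemize}
\item If $\cC_n=\cR_n$, then $k\in\IN^n$, $\Gamma_k=\gamma_{k_1}\times\dots\times\gamma_{k_n}$ and $\be=e_1$.
\item If $\cC_n=\cQ_n$, then $k=(s,\dots,s)$, $\Gamma_k=\{\nu:|\nu|_\infty\in\gamma_s\}$ and $\be=(1,\dots,1)$.
\end{itemize}
In both cases $|\nu_i|<2^{k_i}$ on $\Gamma_k$, and $\#\Gamma_k\lesssim2^{|k|}$.

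\begin{lemma}\label{lem:coef}
Let $Z$ be a UMD space of cotype $q$ in which \textup{(U1)} holds for $r$. If the weak derivatives of $H\colon\IT^n\to Z$ satisfy $\|\partial^\beta H\|_\infty\le1$ for all admissible $\beta$, then
\[
\sum_k\bigl(2^{|k|}\|\hat H\|_{\ell^r(\Gamma_k;Z)}\bigr)^q\lesssim1.
\]
\end{lemma}

\begin{proof}
Since $L^q(\IT;Z)$ has cotype $q$, (U2) gives $\sum_s\|\Delta_sh\|_{L^q}^q\lesssim\|h\|_{L^q}^q$. We write $\Delta^i_s$ for $\Delta_s$ acting in the $i$th variable.

For rectangles let $\beta_i=\min\{k_i,1\}$. Then $|\nu^\beta|\eqsim2^{|k|}$ on $\Gamma_k$, so (U1) gives
\[
2^{|k|}\|\hat H\|_{\ell^r(\Gamma_k)}\lesssim\|\Delta^1_{k_1}\cdots\Delta^n_{k_n}\partial^\beta H\|_{L^q}.
\]
Now sum in one variable at a time. For cubes and $s\ge1$ we have $\Gamma_k\subset\bigcup_i\{\nu_i\in\gamma_s\}$, and the same left side is $\lesssim\sum_i\|\Delta^i_s\partial_i^nH\|_{L^q}$.
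\end{proof}

Choose a real even $\psi\in C_c^\infty((-\frac12,\frac12)^n)$ with integral zero and $\hat\psi(\xi)\ne0$ for $0<|\xi|\le\frac14$, for instance the Laplacian of a narrow bump. Put $\psi_j=2^{jn}\psi(2^j\cdot)$. Choose $\chi\in C_c^\infty(\{0<|\xi|<\frac14\})$ with $\sum_j\chi(2^{-j}\xi)=1$ for $\xi\neq0$.

Let $f\in C_c^\infty(\IR^n;X)$, $g\in C_c^\infty(\IR^n;Y^*)$ and $z,z'\in[0,1)^n$. For $P\in\cD_j$ with lower corner $v_P$ define
\begin{gather*}
f_P=\psi_j*f(v_P+2^{-j}z),\qquad g_P=\psi_j*g(v_P+2^{-j}z'),\\
m_j(\xi)=\frac{m(2^j\xi)\chi(\xi)}{\hat\psi(\xi)^2}e^{2\pi i(z'-z)\cdot\xi},\qquad\kappa_j(\nu)=\int m_j(\xi)e^{2\pi i\nu\cdot\xi}\,d\xi.
\end{gather*}
Note that $f_P$ depends only on $f\one_{3P}$ and that $\|f_P\|\lesssim\av{\|f\|}_{3P}$; the same holds for $g_P$. Writing $T_{m\chi(2^{-j}\cdot)}$ as a convolution of three kernels, of which the outer two are $\psi_j$, we get
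\[
\langle T_{m\chi(2^{-j}\cdot)}f,g\rangle=\iint_{[0,1)^{2n}}\sum_{P\in\cD_j}\sum_{\nu\in\IZ^n}|P|\langle\kappa_j(\nu)f_P,g_{P\dotplus\nu}\rangle\,dz\,dz'.
\]
The sum of the left sides over $|j|\le j_0$ tends to $\langle T_mf,g\rangle$ as $j_0\to\infty$. We therefore fix $j_0,z,z'$, discard all cubes of other generations, and prove estimates that are uniform in these parameters.

A \emph{pair} is $(P,P')$ with $P\in\cD_j$ and $P'=P\dotplus\nu$. Its \emph{index} is the $k$ with $\nu\in\Gamma_k$. Put
\[
\lambda(P,P')=|P|\langle\kappa_j(\nu)f_P,g_{P'}\rangle,
\]
and let $\Lambda_k(f,g)$ be the sum of $\lambda(P,P')$ over the pairs of index $k$. Only finitely many terms are nonzero. Our task is to estimate $\sum_k\Lambda_k(f,g)$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For unit vectors $x\in X$ and $y^*\in Y^*$,
\[
\sum_k\bigl(2^{|k|}\|\kappa_jx\|_{\ell^r(\Gamma_k)}\bigr)^q\lesssim1,\qquad\sum_k\bigl(2^{|k|}\|\kappa_j^*y^*\|_{\ell^r(\Gamma_k)}\bigr)^{t'}\lesssim1.
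\]
\item For finitely supported families $(x_P)$ in $X$ and $(y_P^*)$ in $Y^*$,
\[
\Bigl|\sum_{j}\sum_{P\in\cD_j}\sum_{\nu\in\Gamma_k}|P|\langle\kappa_j(\nu)x_P,y^*_{P\dotplus\nu}\rangle\Bigr|\lesssim(1+|k|)2^{-|k|/r}\|(x_P)\|_*\|(y^*_P)\|_*.
\]
\item The square function $\mathcal Sf(x)=\|\sum_{P\ni x}\epsilon_Pf_P\|_{L^2(\Omega;X)}$ is of strong type $(2,2)$ and of weak type $(1,1)$. The same holds for $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $m_j$ as a function on $\IT^n$. By the Leibniz rule its admissible derivatives, over all $j$ and $\xi$, form an $\cR$-bounded set. They are also weak derivatives. Indeed, in the rectangular case, $m_j$ is continuous and its mixed derivatives are bounded. So a derivative not involving $\xi_i$ has no jump across $\xi_i=0$, and integration by parts produces no boundary terms. Thus (a) is Lemma \ref{lem:coef} for $m_jx$ and $m_j^*y^*$.

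For (b) apply that lemma to $H(\xi)=\sum_j\sum_{P\in\cD_j}\epsilon_Pm_j(\xi)x_P\one_P$, which takes values in $L^2(\Omega\times\IR^n;Y)$. By $\cR$-boundedness its admissible derivatives are $\lesssim\|(x_P)\|_*$. H\"older's inequality gives $\sum_{\nu\in\Gamma_k}\|\hat H(-\nu)\|\lesssim2^{-|k|/r}\|(x_P)\|_*$. The sum in (b) for a fixed $\nu$ is at most $\|\hat H(-\nu)\|\,\|(y^*_{P\dotplus\nu})\|_*$, and (U3) completes the estimate.

For (c) take $\varphi\in C_c^\infty(\IR^n)$ with integral zero and $\varphi=1$ on $[0,1]^n$. Put $U_\epsilon f(x)=\sum_P\epsilon_Pf_P\varphi((x-v_P)/\ell(P))$. Uniformly in the signs, $U_\epsilon$ has a scalar standard kernel, is weakly bounded, and satisfies $U_\epsilon1=U_\epsilon^*1=0$. By Figiel's $T(1)$ theorem \cite{Fig} it is uniformly bounded on $L^2(\IR^n;X)$. So $f\mapsto U_\epsilon f$ is a Calder\'on--Zygmund operator with target space $L^2(\Omega;X)$, and Theorem \ref{thm:A2} applies. Finally, $\mathcal Sf(x)\le\|U_\epsilon f(x)\|_{L^2(\Omega;X)}$ by the contraction principle.
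\end{proof}

\subsection{Two Estimates for a Fixed Index}

We write $\sigma=\omega^{-1/(p-1)}$, and $\mathcal Mf$ for the Hardy--Littlewood maximal function of $\|f\|$ over cubes.

\begin{lemma}\label{lem:small}
For every $k$ and $\omega\in\cA_p(\cC_n)$,
\[
|\Lambda_k(f,g)|\lesssim(1+|k|)[\omega]_{\cA_p(\cC_n)}^{\max\{1,1/(p-1)\}}\|f\|_{L^p_\omega}\|g\|_{L^{p'}_\sigma}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model}(b) and (c), $\Lambda_k$ is the form of an operator with $L^2$-norm $\lesssim1$. By part (a), $\|\kappa_j(\nu)\|\lesssim2^{-|k|}$ on $\Gamma_k$. So generation $j$ contributes a kernel of size $\lesssim2^{jn-|k|}$ and gradient $\lesssim2^{j(n+1)-|k|}$, supported where $|x_i-y_i|\lesssim2^{k_i-j}$.

Substitute $x_i=2^{k_i}\tilde x_i$ and $y_i=2^{k_i}\tilde y_i$. A constant multiple of the new operator satisfies the hypotheses of Theorem \ref{thm:A2} with $\lambda=2^{|k|+1}$. The substitution maps cubes to members of $\cC_n$, so the new weight has $\cA_p(\cQ_n)$-characteristic at most $[\omega]_{\cA_p(\cC_n)}$.
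\end{proof}

\begin{lemma}\label{lem:stop}
For $k\ne0$ there is a family $\mathcal B_k\subset\cD$ with Lebesgue packing constant $\lesssim|k|$ such that
\[
|\Lambda_k(f,g)|\le\sum_{\substack{(P,P')\text{ of index }k\\P,P'\in\mathcal B_k}}|\lambda(P,P')|+C|k|2^{-|k|/r}\int\mathcal Mf\,\mathcal Mg.
\]
\end{lemma}

\begin{proof}
We construct stopping cubes, starting from $\cD_{-j_0}$. The stopping children of $S$ are the maximal dyadic $P\subset S$ for which
\[
\Bigl\|\sum_{Q:\,P\subset Q\subset S}\epsilon_Qf_Q\Bigr\|_{L^2(\Omega;X)}>C\av{\|f\|}_{3S},
\]
or for which the corresponding inequality holds for $g$. By the weak type of $\mathcal S$, applied to $f\one_{3S}$ and $g\one_{3S}$, they cover at most half of $S$ if $C$ is large. So the stopping cubes are sparse. Let $\pi(P)$ be the smallest stopping cube containing $P$. Then
\[
\|(f_P)_{\pi(P)=S}\|_*\lesssim\av{\|f\|}_{3S}|S|^{1/2},\qquad\|f_P\|\lesssim\av{\|f\|}_{3\pi(P)},
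\]
and likewise for $g$. By Lemma \ref{lem:model}(b), the pairs with $\pi(P)=\pi(P')$ contribute at most a constant times
\[
|k|2^{-|k|/r}\sum_S\av{\|f\|}_{3S}\av{\|g\|}_{3S}|S|\lesssim|k|2^{-|k|/r}\int\mathcal Mf\,\mathcal Mg.
\]

Let $\mathcal B_k$ consist of the $P$ such that $P\dotplus\nu\not\subset\pi(P)$ for some $|\nu|_\infty\le2^{|k|}$. In any dyadic cube $S$, the subcubes $P$ with $P\dotplus\nu\not\subset S$ for some such $\nu$ have total measure $\lesssim\sum_{i\ge0}\min\{1,2^{|k|-i}\}|S|\lesssim|k||S|$. Applying this to a given cube and to the stopping cubes inside it proves the packing bound.

If neither $P$ nor $P'$ is in $\mathcal B_k$, then $P'\subset\pi(P)$ and $P\subset\pi(P')$, so that $\pi(P)=\pi(P')$. If $P\in\mathcal B_k$ and $P'\notin\mathcal B_k$, then $P\subset\pi(P')$, and hence $\|g_{P'}\|\lesssim\inf_P\mathcal Mg$. By Lemma \ref{lem:model}(a), the sum of $|\lambda(P,P')|$ over these pairs is at most a constant times
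\[
2^{-|k|/r}\sum_{P\in\mathcal B_k}|P|\inf_P\mathcal Mf\inf_P\mathcal Mg\lesssim|k|2^{-|k|/r}\int\mathcal Mf\,\mathcal Mg.
\]
The case $P\notin\mathcal B_k$, $P'\in\mathcal B_k$ is symmetric.
\end{proof}

\section{Packing Estimates for $\cA_p$-weights}\label{sec:pack}

In this section and the next, $p\ge2$ and $A\ge[\omega]_{\cA_p(\cC_n)}$. We put
\[
N=A^{1/(p-1)},\qquad\delta=\frac1{2(n+1)(p-1)},\qquad L=\lceil C_1\log_2A\rceil,
\]
where the constant $C_1\ge1$ will be chosen in Section \ref{sec:positive}. We may assume that $A$ exceeds any given constant. The notation $x\lessapprox y$ means $x\lesssim(\log A)^Cy$. The triple $(w,s,B)$ is either $(\omega,p,A)$ or $(\sigma,p',N)$, so that $[w]_{\cA_s(\cC_n)}\le B$. All cubes and rectangles in this section belong to one lattice.

\begin{proposition}\label{prop:pack}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cubes with $w(Q^{(2L\be)})\le2^Lw(Q)$ have $w$-packing constant $\lesssim B$.
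\item Let $\cC_n=\cR_n$, $A^\delta/4\le k_1=|k|_\infty\le A^2$ and $V(k)=\prod_i(1+k_i)$. The cubes with $w(Q^{(k)})\le2^Lw(Q)$ have $w$-packing constant $\lessapprox k_1B/V(k)$. If there is such a cube, then $V(k)\lessapprox B$.
\item Let $\cC_n=\cR_n$ and $n\ge2$, and let $A^\delta\le J\le A$ and $1\le h\le L+1$ be integers. The cubes with $w(Q^{(Je_1+he_2)})\le2^{h-1}w(Q)$ have $w$-packing constant $\lessapprox J+B/J$.
\end{enumerate}
\end{proposition}

For (b) and (c) we need some preparation. Let $\cC_n=\cR_n$ and $l\in\IN^n$. Call a rectangle $R$ \emph{$l$-peaked} if $R=R_-^{(2l)}$ for some $R_-$ with $w(R)\le2w(R_-)$. Fix one such $R_-$. The \emph{shells} of $R$ are the $V(l)$ disjoint rectangles
\[
D_\iota=R_-^{(\iota)}\setminus\bigcup_{i:\,\iota_i\ge1}R_-^{(\iota-e_i)},\qquad0\le\iota\le l.
\]
Each is a union of translates of $R_-$, and $|D_\iota|\ge2^{-n}|R_-^{(\iota)}|$. If a set $E$ occupies a proportion at least $\eta$ of every shell, then \eqref{eq:w}, applied in each $R_-^{(\iota)}$, gives
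\begin{equation}\label{eq:shell}
w(E)\gtrsim\eta^sB^{-1}V(l)\,w(R).
\end{equation}

\begin{lemma}\label{lem:peaked}
Let $|l|\ge A^{\delta/2}$, $\eta\ge1/A$, and let $M\le A^2$ be a positive integer. Let $Q_0$ be a cube and $\ell_0$ the side length of one of its subcubes. For $u\in\IN$ let $\cG_u$ be a family of $l$-peaked rectangles $R\subset Q_0$ such that all side lengths of $R$ and $R_-$ lie in $[2^{-(u+1)M}\ell_0,2^{-uM}\ell_0]$. Suppose that for each $u$ there are disjoint sets $E_R$, $R\in\cG_u$, occupying a proportion at least $\eta$ of every shell of $R$. Then
\[
\sum_u\sum_{R\in\cG_u}w(R)\lesssim\eta^{-s}BV(l)^{-1}w(Q_0).
\]
\end{lemma}

\begin{proof}
Let $Z_u$ be the union of the $R_-^{(l)}$ with $R\in\cG_{u'}$ and $u'>u$. Let $Q$ be a cube of side length $2^{-(u+1)M}\ell_0$. There are at most $(M+1)^n$ possibilities for the side lengths of $R\in\cG_{u'}$ divided by $2^{-u'M}\ell_0$. Fix one. For $u'=u+1,u+2,\dots$ in turn, partition $Q$ into rectangles of the dimensions of $R$, and then of the dimensions of $R_-^{(l)}$. These partitions are successively finer.

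The average of $w$ on $R_-^{(l)}$ is at least $2^{|l|-1}\av w_R$. Hence Lemma \ref{lem:filt} gives, for large $A$,
\[
|Z_u\cap Q|\le C(M+1)^n2^{-|l|}(\log B)|Q|\le\tfrac\eta2|Q|.
\]
Each shell of $R\in\cG_u$ is a union of such cubes $Q$. So the sets $(E_R\cap R_-^{(l)})\setminus Z_u$ occupy a proportion at least $\eta/2$ of every shell. They are pairwise disjoint over all $u$ and $R$, and \eqref{eq:shell} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
Fix a cube $Q_0$. Each single generation of its subcubes contributes at most $w(Q_0)$ to the packing sum.

(a) Discard the first $2L$ generations, noting that $L\lesssim B$. Split the others into residue classes modulo $2L$. Within one class, the partitions into rectangles $Q^{(2L\be)}$ and into cubes $Q$ are successively finer. On the cubes in question, $\av w_Q\ge2^L\av w_{Q^{(2L\be)}}$. By Lemma \ref{lem:filt}, each class contributes $\lesssim Bw(Q_0)/L$.

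(b) Put $l_i=\lfloor k_i/(2L)\rfloor$, so that $V(k)\lessapprox V(l)$ and $|l|\ge A^{\delta/2}$. For each cube $Q$ in question there is $0\le i<L$ with $w(Q^{(2(i+1)l)})\le2w(Q^{(2il)})$. Thus $R(Q)=Q^{(2(i+1)l)}$ is $l$-peaked. Taking $E=R(Q)$ in \eqref{eq:shell} gives $V(k)\lessapprox B$.

Discard the first $k_1$ generations, which is allowed because $k_1\lessapprox k_1B/V(k)$. Fix $i$ and the residue of the generation modulo $M=k_1$. The distinct rectangles $R(Q)$ coming from one generation are disjoint, and they cover the cubes $Q$. So Lemma \ref{lem:peaked} applies with $E_R=R$ and bounds the contribution by $CBV(l)^{-1}w(Q_0)$. There are $Lk_1$ choices of $i$ and the residue.

(c) Put $l_1=\lfloor J/(2L+2)\rfloor$, $l=l_1e_1$ and $M=2l_1(L+1)\le J$. Discard the first $M$ generations. Write $Q=I\times Q^\flat$, where $I$ is the first side. Let $I_0\subset\dots\subset I_L$ be the smallest $L+1$ intervals of the system that contain $I$ and whose generation is a multiple of $2l_1$. Then $|I_L|\le2^M|I|$, so $w(I_L\times Q^\flat)\le2^Lw(Q)$. Consequently there is $i<L$ such that $R(Q)=I_{i+1}\times Q^\flat$ is $l$-peaked. Cubes with the same $R(Q)$ have the same size and are disjoint. It therefore suffices to sum $w(R)$ over the distinct rectangles $R=R(Q)$.

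Fix the first side $I^+$ of these rectangles. The hypothesis on $Q$ gives
\[
w(R)\ge w(Q)\ge2^{1-h}w(R^{(he_2)}),\qquad\text{that is,}\qquad\av w_R\ge2\av w_{R^{(he_2)}}.
\]
For any cube $Q_1^\flat\subset\IR^{n-1}$, apply the first estimate of Lemma \ref{lem:filt} on $I^+\times Q_1^\flat$, with the generations split modulo $h$. It shows that the cubes $Q^\flat$ belonging to $I^+$ have Lebesgue packing constant $\lesssim h(1+\log B)\lessapprox1$. So they contain disjoint sets $E(Q^\flat)$ of proportion $\eta$, where $1/\eta\lessapprox1$.

The sets $E_R=I^+\times E(Q^\flat)$ occupy this proportion of every shell, and they are disjoint as long as $|I^+|$ is fixed. The generations of $I^+$ fall into $L+1$ classes modulo $M$. For each class, Lemma \ref{lem:peaked} gives a contribution $\lessapprox Bw(Q_0)/l_1\lessapprox Bw(Q_0)/J$.
\end{proof}

\section{Fourier Multipliers for Rectangular and Cubular $\cA_p$-weights}\label{sec:upper}

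We now prove Theorem \ref{thm:upper}. The adjoint of $T_m$ has symbol $m(-\xi)^*$, and
\[
[\sigma]_{\cA_{p'}}=[\omega]_{\cA_p}^{1/(p-1)},\qquad\alpha(p',q',t')=(p-1)\alpha(p,t,q).
\]
By (U4) we may therefore assume $p\ge2$. Normalize $\|m\|_{\fM(\cC_n)}=\|f\|_{L^p_\omega}=\|g\|_{L^{p'}_\sigma}=1$. We have to show that $|\sum_k\Lambda_k(f,g)|\lesssim A^{1/p}\Xi$, where
\[
\Xi\coloneqq A^{\alpha(p,t,q)-1/p}=\max\{A^{1/p'}N^{1/t},\,N^{1/p+1/q'}\}.
\]
Considering $q\ge p$ and $q<p$ separately, we see that
\begin{equation}\label{eq:Xi}
N^{1+\varkappa}\le\Xi,\qquad\text{where }\varkappa\coloneqq\max\{0,\tfrac1p-\tfrac1q\}.
\end{equation}

\subsection{Reduction to a Positive Form}\label{sec:positive}

By Lemma \ref{lem:small}, the indices with $|k|_\infty<A^\delta$ contribute $\lesssim A^{1+(n+1)\delta}=AN^{1/2}\le A^{1/p}\Xi$. For the other indices we use Lemma \ref{lem:stop}. Buckley's bound for the maximal operator \cite{Buc} gives $\int\mathcal Mf\,\mathcal Mg\lesssim A^2$, so the error terms add up to $O(1)$. It remains to sum $|\lambda(P,P')|$ over the pairs with $|k|_\infty\ge A^\delta$ and $P,P'\in\mathcal B_k$. Only such pairs are considered from now on.

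To a pair of index $k$ we attach the rectangle $R=3P^{(k_1+3,\dots,k_n+3)}\in\cC_n$. It contains $(3P)^{(k)}$ and $(3P')^{(k)}$. Splitting into finitely many cases, we assume that all $R$ belong to one lattice and that $k_1\ge\dots\ge k_n$. Then $R$ is determined by $(P,k)$, and also by $(P',k)$. Put
\[
\theta_\sigma=\frac{\sigma(3P)}{\sigma(R)},\qquad\theta_\omega=\frac{\omega(3P')}{\omega(R)}.
\]
For a fixed index, bounded overlap and \eqref{eq:w} give
\begin{equation}\label{eq:theta}
\sum_P\theta_\sigma\lesssim1,\quad\sum_{P'}\theta_\omega\lesssim1,\quad\theta_\sigma\lesssim2^{-c|k|/N},\quad\theta_\omega\lesssim2^{-c|k|/A}.
\end{equation}
Here and below, such sums run over the partners of one fixed cube.

Let $F=\|f\|/\sigma$ and $G=\|g\|/\omega$, which have norm one in $L^p_\sigma$ and $L^{p'}_\omega$. Define $F^*$ with respect to $\sigma$ and $G^*$ with respect to $\omega$, and put
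\[
a_P=F^*_{3P}\,\sigma(3P)^{1/p},\qquad b_{P'}=G^*_{3P'}\,\omega(3P')^{1/p'},\qquad d=\frac{2^{|k|}|\langle\kappa_j(\nu)f_P,g_{P'}\rangle|}{\|f_P\|\|g_{P'}\|},
\]
with $d=0$ if the denominator vanishes. Since $|R|\eqsim2^{|k|}|P|$ and $\omega(R)^{1/p}\sigma(R)^{1/p'}\le A^{1/p}|R|$, every set $\cE$ of pairs satisfies
\[
\sum_{\cE}|\lambda(P,P')|\lesssim A^{1/p}\Sigma(\cE),\qquad\Sigma(\cE)\coloneqq\sum_{\cE}d\,\theta_\sigma^{1/p'}\theta_\omega^{1/p}a_Pb_{P'}.
\]
Our goal is $\Sigma(\cE)\lesssim\Xi$ for the set of all pairs. Let $a(\cE)$ be the $\ell^p$-norm of $a_P$ over the first cubes occurring in $\cE$, and $b(\cE)$ the $\ell^{p'}$-norm of $b_{P'}$ over the second cubes. By \eqref{eq:carl}, $a(\cE)^p$ and $b(\cE)^{p'}$ are controlled by the $\sigma$- and $\omega$-packing constants of the tripled cubes, taken one lattice at a time.

\begin{lemma}\label{lem:holder}
If each first cube occurs in $\cE$ with at most $V$ indices, then
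\[
\Sigma(\cE)\lesssim V^{\varkappa}a(\cE)b(\cE)\sup_{P'}\Bigl(\sum_{P:\,(P,P')\in\cE}\theta_\sigma\theta_\omega^{p'/r}\Bigr)^{1/p'}.
\]
If each second cube occurs in $\cE$ with at most $V$ indices, then
\[
\Sigma(\cE)\lesssim V^{1/t-1/p}a(\cE)b(\cE)\sup_P\Bigl(\sum_{P':\,(P,P')\in\cE}\theta_\omega\theta_\sigma^{p/r}\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\Sigma(\cE)\le\Bigl(\sum_\cE a_P^pd^p\theta_\omega^{1-p/r}\Bigr)^{1/p}\Bigl(\sum_\cE b_{P'}^{p'}\theta_\sigma\theta_\omega^{p'/r}\Bigr)^{1/p'}.
\]
Fix $P$, and let $d_k$ be the $\ell^r$-norm of $d$ over its partners of index $k$. By \eqref{eq:theta}, the sum of $d^p\theta_\omega^{1-p/r}$ over these partners is $\lesssim d_k^p$. Lemma \ref{lem:model}(a) gives $\sum_kd_k^q\lesssim1$, so a sum of $V$ terms $d_k^p$ is $\lesssim V^{p\varkappa}$. This proves the first estimate.

The second follows on exchanging the two cubes and replacing $(p,q)$ by $(p',t')$. Here $1/p'-1/t'=1/t-1/p\ge0$.
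\end{proof}

Call a pair \emph{concentrated} if $\theta_\sigma\ge2^{-L}$ and $\theta_\omega\ge2^{-L}$. The other pairs are negligible. Indeed, $\mathcal B_k$ is sparse, so by \eqref{eq:w} its triples have $w$-packing constant $\lesssim B|k|^s$. Let $\cE$ be the set of non-concentrated pairs of index $k$. Use the first estimate of Lemma \ref{lem:holder} where $\theta_\omega<2^{-L}$, and the second where $\theta_\sigma<2^{-L}$. With \eqref{eq:theta} this gives
\[
\Sigma(\cE)\lesssim A|k|^C\,2^{-L/(2r)}2^{-c|k|/A}.
\]
The sum over $k$ is $\lesssim A^C2^{-L/(2r)}$, with $C$ independent of $C_1$. We choose $C_1$ so that this is $O(1)$.

From now on all pairs are concentrated. By \eqref{eq:theta} their indices satisfy $|k|\lesssim NL$, and each cube has at most $A^C$ partners. Since $k_1\ge2L$, Proposition \ref{prop:pack}(a) gives
\begin{equation}\label{eq:ab}
a(\cE)^p\lesssim N,\qquad b(\cE)^{p'}\lesssim A.
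\end{equation}

\subsection{Two Classes of Pairs}

The sets
\[
\{i\in\IN:\omega(R^{(i\be)})\le2\omega(R)\},\qquad\{i\in\IN:\sigma(R^{(i\be)})\le2\sigma(R)\}
\]
are initial segments of $\IN$, so one contains the other. A pair is of \emph{class $1$} if the first set is contained in the second, and of \emph{class $2$} otherwise. We put $\theta=\theta_\omega$ in class $1$ and $\theta=\theta_\sigma$ in class $2$.

If $\cC_n=\cR_n$ and $n\ge2$, let $k'=(k_2,\dots,k_n)$ and $\bar k=k_2$. In all other cases let $k'=\bar k=0$.

\begin{lemma}\label{lem:class}
Let $\cE$ be a set of concentrated pairs of one class. Suppose that on $\cE$ we have $k_1\ge K$ and $\theta\le\tau$, and that $k'$ takes at most $W$ values. With $V$ as in the first and second part of Lemma \ref{lem:holder}, respectively,
\[
\Sigma(\cE)\lesssim\tau^c2^{-cK/N}a(\cE)b(\cE)\cdot\begin{cases}V^\varkappa W^{1/p'}&\text{in class }1,\\V^{1/t-1/p}W^{1/p}&\text{in class }2.\end{cases}
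\]
\end{lemma}

\begin{proof}
In class $1$ fix $P'$, $k'$ and $i\in\IN$, and consider the pairs with $2^{-i-1}<\theta_\omega\le2^{-i}$. Their rectangles form a chain of ancestors in the direction $\be$. Let $R_{\min}$ and $R_{\max}$ be its ends. Then $\omega(R_{\max})\le2\omega(R_{\min})$, and so $\sigma(R_{\max})\le2\sigma(R_{\min})$ by the definition of class $1$.

Each first cube of these pairs satisfies $3P\subset R_{\max}$ and $\sigma(3P)\ge2^{-L-1}\sigma(R_{\max})$. Hence there are $\lesssim2^L$ of them, and the union $U$ of their triples has $|U|\lesssim2^{L-K}|R_{\max}|$. By \eqref{eq:w} and $L\lesssim N$,
\[
\sum_P\theta_\sigma\lesssim\frac{\sigma(U)}{\sigma(R_{\max})}\lesssim2^{-cK/N}.
\]
Summing over $i$ and $k'$ gives $\sum_P\theta_\sigma\theta_\omega^{p'/r}\lesssim W\tau^{p'/r}2^{-cK/N}$, and Lemma \ref{lem:holder} applies.

In class $2$ fix $P$ and $k'$, and group the pairs by the dyadic size of $\theta_\sigma$. The same argument gives $\sum_{P'}\theta_\omega\lesssim1$ in each group. Since $\theta_\sigma\lesssim\min\{\tau,2^{-cK/N}\}$, the second part of Lemma \ref{lem:holder} gives the claim.
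\end{proof}

For $p>2$ the bound for $b(\cE)$ in \eqref{eq:ab} is too weak in class $1$. The next lemma is a substitute.

\begin{lemma}\label{lem:new}
Let $K\ge1$ be an integer. Let $\cE$ be a set of concentrated pairs of class $1$ on which $k_1\le K$ and $k'$ takes at most $W$ values. Then $\cE=\cE^{\rm new}\cup\cE^{\rm old}$, where
\[
b(\cE^{\rm new})^{p'}\lesssim K,\qquad\Sigma(\cE^{\rm old})\lessapprox Wa(\cE)b(\cE).
\]
\end{lemma}

\begin{proof}
Write $Q=3P'$ and $\hat Q=Q^{(K,\dots,K)}$. Call a pair new if $G^*_Q>2G^*_{\hat Q}$, and old otherwise. Consider the cubes $Q$ of new pairs that contain a given point, lie in one lattice, and have congruent generations modulo $K$. Along them $G_Q^*$ increases geometrically. Hence $\sum_Q(G_Q^*)^{p'}\one_Q$ is at most $CK$ times the $p'$th power of the $\omega$-weighted dyadic maximal function of $G$. This proves the first estimate.

For the old pairs fix $P$. Only boundedly many cubes $\hat Q$ occur among its partners. For each of them choose a partner $P_0'$ whose index $k^0$ has the largest $|k^0|$. From $|R|^p\le\omega(R)\sigma(R)^{p-1}\le A|R|^p$ and concentration we get
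\[
2^{-Lp}\le\frac{\omega(3P')\sigma(3P)^{p-1}}{|R|^p}\le A.
\]
Also $G^*_{\hat Q}\le G^*_Q\le2G^*_{\hat Q}$. So every old partner with the same $\hat Q$ satisfies
\[
b_{P'}\le A^C2^{-(p-1)(|k^0|-|k|)}b_{P_0'}.
\]
We have $d\lesssim1$, and each cube has at most $A^C$ partners. The pairs with $|k|\le|k^0|-C_2\log_2A$ therefore contribute at most $A^{C-C_2}a(\cE)b(\cE)$, which is acceptable for large $C_2$. Among the remaining pairs each $P$ occurs with $\lessapprox W$ indices. Lemma \ref{lem:class} bounds their contribution by $\lessapprox W^{\varkappa+1/p'}a(\cE)b(\cE)$, and $\varkappa\le1/p$.
\end{proof}

\subsection{The Mikhlin Multiplier Theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It remains to show that the concentrated pairs contribute $\lesssim\Xi$ to $\Sigma$.

\emph{Step 1: pairs with $\theta<2^{1-\bar k}$.} If $\cC_n=\cQ_n$ or $n=1$, these are all pairs. Let $\cE$ consist of such pairs of one class, with fixed $k'$ and with $iN\le k_1<(i+1)N$. Since $\bar k\le L$ and $i\lesssim L$, there are $\lessapprox1$ nonempty sets $\cE$. We apply Lemma \ref{lem:class} with $V\le N+1$, $W=1$ and $\tau=2^{1-\bar k}$.

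In class $2$, \eqref{eq:ab} gives
\[
\Sigma(\cE)\lesssim2^{-c\bar k-ci}N^{1/t-1/p}N^{1/p}A^{1/p'}\le2^{-c\bar k-ci}\,\Xi.
\]
In class $1$ with $p=2$ we have $A=N$, and \eqref{eq:ab} gives $\Sigma(\cE)\lesssim2^{-c\bar k-ci}N^{1+\varkappa}$. In class $1$ with $p>2$ we use Lemma \ref{lem:new} with $K=\lceil(i+1)N\rceil$ and obtain
\[
\Sigma(\cE^{\rm new})\lesssim(i+1)2^{-c\bar k-ci}N^{1+\varkappa},\qquad\Sigma(\cE^{\rm old})\lessapprox N^{1/p}A^{1/p'}\le A^{-c}\,\Xi.
\]
The last inequality holds because $1/p<1/2\le1/t$. By \eqref{eq:Xi}, the sum of all these bounds over $k'$ and $i$ is $\lesssim\Xi$.

\emph{Step 2: pairs with $\theta\ge2^{1-\bar k}$.} Now $\cC_n=\cR_n$ and $n\ge2$. Let $\cE$ consist of such pairs of one class with $K_i\le1+k_i<2K_i$ for all $i$, where $K_1\ge\dots\ge K_n$ are powers of two. There are $\lessapprox1$ nonempty sets $\cE$, so it suffices to prove $\Sigma(\cE)\lessapprox A^{-c}\Xi$.

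Put $V=K_1\cdots K_n$ and $W=V/K_1$. Proposition \ref{prop:pack}(b), for the index $(K_1-1,\dots,K_n-1)$, gives
\begin{equation}\label{eq:box}
V\lessapprox N,\qquad a(\cE)^p\lessapprox N/W,\qquad b(\cE)^{p'}\lessapprox A/W.
\end{equation}
Moreover, $\theta\ge2^{1-h}$ for $h=\min\{k_2,L+1\}\ge1$. So Proposition \ref{prop:pack}(c) applies to the cubes $3P'$ and the weight $\omega$ in class $1$, and to the cubes $3P$ and the weight $\sigma$ in class $2$. With $J=\lceil A^\delta\rceil$, and since $A^{2\delta}\le N$, it gives
\begin{equation}\label{eq:gain}
b(\cE)^{p'}\lessapprox A^{1-\delta}\ \text{ in class }1,\qquad a(\cE)^p\lessapprox NA^{-\delta}\ \text{ in class }2.
\end{equation}

In class $2$, Lemma \ref{lem:class}, \eqref{eq:box}, \eqref{eq:gain} and $p\ge p'$ yield
\[
\Sigma(\cE)\lessapprox N^{1/t-1/p}W^{1/p}(NA^{-\delta})^{1/p}(A/W)^{1/p'}\le A^{-\delta/p}\,\Xi.
\]
In class $1$ with $p=2$ they yield $\Sigma(\cE)\lessapprox A^{-\delta/2}N^{1+\varkappa}$ in the same way.

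Finally consider class $1$ with $p>2$, and apply Lemma \ref{lem:new} with $K=2K_1$. By \eqref{eq:box},
\[
\Sigma(\cE^{\rm old})\lessapprox N^{1/p}A^{1/p'}\le A^{-c}\,\Xi.
\]
For the new pairs we have $b(\cE^{\rm new})^{p'}\lesssim K_1$. If $K_1>2\sqrt A$, we can also use Proposition \ref{prop:pack}(c) with $J=\lceil\sqrt A\rceil$. Thus $b(\cE^{\rm new})^{p'}\lessapprox\min\{K_1,\sqrt A\}$. Since $WK_1\lessapprox N$, Lemma \ref{lem:class} gives
\[
\Sigma(\cE^{\rm new})\lessapprox N^\varkappa(N/W)^{1/p}\min\{N,W\sqrt A\}^{1/p'}.
\]
If $p<3$, bound the last factor by $N^{1/p'-1/p}(W\sqrt A)^{1/p}$. The result is $N^{1+\varkappa}(\sqrt A/N)^{1/p}\le A^{-c}\Xi$. If $p\ge3$, the right side is at most $N^{1+\varkappa}\le N^{4/3}$, whereas $\Xi\ge A^{1/p'}N^{1/2}\ge N^{4/3+1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jumps}]
On each orthant we have $\|\nabla m(\xi)\|\lesssim|\xi|^{-1}$. So for $\eta\in\{\pm1\}^n$ the symbol $m_\eta(\xi)=m(\eta_1|\xi_1|,\dots,\eta_n|\xi_n|)$ extends continuously to $\IR^n\setminus\{0\}$. Take a smooth partition of unity $(\chi_{i,\pm})$ on $\IR^n\setminus\{0\}$, homogeneous of degree zero, with $\chi_{i,\pm}$ supported in $\{\pm\xi_i>0\}$. On $\IR^n_*$ we have
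\[
m=\sum_\eta\sum_{i=1}^n(m_\eta\chi_{i,\eta_i})\prod_{l\ne i}\one_{\{\eta_l\xi_l>0\}}.
\]
Theorem \ref{thm:upper} applies to $m_\eta\chi_{i,\eta_i}$. Each of the $n-1$ half-space projections has norm $\lesssim[\omega]_{\cA_p(\cR_n)}^{\max\{1,1/(p-1)\}}$. This follows from Theorem \ref{thm:A2} in one variable, because almost every coordinate section of $\omega$ has characteristic at most $[\omega]_{\cA_p(\cR_n)}$ \cite{Kur}.
\end{proof}

\begin{remark}
The two-weight condition $[\omega,v]_{\cA_p(\cC_n)}<\infty$ of \cite{FHL} implies $\omega\le[\omega,v]_{\cA_p(\cC_n)}v$ almost everywhere, by Lebesgue differentiation. So Theorem \ref{thm:upper} also holds from $L^p_v$ to $L^p_\omega$, with the constant $[\omega,v]_{\cA_p}^{1/p}\min\{[\omega]_{\cA_p},[v]_{\cA_p}\}^{\alpha(p,t,q)}$.
\end{remark}

\section{Sharpness}\label{sec:lower}

Let $p\in(1,\infty)$, let $q=q_Y$, and let $A$ be large. Put $N=A^{1/(p-1)}$ and $M=\lfloor A^\mu\rfloor\le\min\{A,N\}$. We use the balls $B_k=B(4^ke_1,\frac124^{k-M})$, for integers $M\le k\le2N$. Define $\omega(x)=|x|^{n(p-1)(1-1/N)}\omega_1(x)$, where
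\[
\omega_1(x)=1+\frac1M\sum_{k\in\IZ}|4^{-k}x-e_1|^{-n(1-1/M)}\one_{\{|4^{-k}x-e_1|<1/4\}}.
\]

\begin{lemma}\label{lem:weight}
We have $[\omega]_{\cA_p(\cQ_n)}\lesssim A$ and $\omega(B_k)\gtrsim4^{knp}$.
\end{lemma}

\begin{proof}
Suppose that $\operatorname{dist}(Q,0)\ge\ell(Q)$. On $Q$ the function $|x|$ is comparable to a constant, and $\omega_1$ is comparable to a sum of boundedly many functions $1+M^{-1}|4^{-k}x-e_1|^{-n(1-1/M)}$. These have $\cA_1$-constant $\lesssim M$. So $\av{\omega_1}_Q\lesssim M\inf_Q\omega_1$, and the $\cA_p$-product on $Q$ is $\lesssim M\le A$.

Any other cube lies in $B(0,C\ell(Q))$. The average of $\omega_1$ over this ball is $\lesssim1$, and $\sigma\le|x|^{-n(1-1/N)}$. Hence $\av\omega_Q\av\sigma_Q^{p-1}\lesssim N^{p-1}=A$.

Finally, $\omega_1(B_k)\gtrsim4^{kn}(4^{-M})^{n/M}\eqsim4^{kn}$. On $B_k$ the power weight is comparable to $4^{kn(p-1)}$, because $k\le2N$.
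\end{proof}

\begin{lemma}\label{lem:symbol}
There is $K\in\mathcal S(\IR^n;Y)$, with $\hat K$ compactly supported in $(0,\infty)^n$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every unit vector $x^*\in X^*$, the symbol $m(\xi)=\langle\cdot,x^*\rangle\hat K(\xi)$ has $\|m\|_{\fM(\cQ_n)}\lesssim1$;
\item there are unit vectors $y_k\in Y$ such that, for $x\in2B_k$ and $M\le k\le2N$,
\[
\|K(x)-M^{1/q'}4^{-kn}y_k\|\lesssim M^{-1/q}4^{-kn}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le2N$ we first choose polynomials $h_j(\tau)=\sum_\nu y_{j,\nu}e^{-2\pi i\nu\tau}$, with frequencies $1<|\nu|\le\frac434^M$, such that
\[
\|y_{j,\nu}\|\le M^{-1/q},\qquad y_{j,4^l}=M^{-1/q}y_{j+l}\quad(1\le l\le M).
\]
If $q=2$, let all $y_k$ equal one unit vector $y$ and take
\[
h_j(\tau)=2y\operatorname{Im}\prod_{l=1}^M\bigl(1+iM^{-1/2}\cos(2\pi4^l\tau)\bigr).
\]
Then $\|h_j\|_\infty\le2\sqrt e$. If $q>2$, the Maurey--Pisier theorem \cite{MP} says that $Y$ contains the finite-dimensional $\ell^q$-spaces uniformly. So there are unit vectors $y_k$, $0\le k\le3N$, with $\|\sum z_ky_k\|\lesssim\|z\|_{\ell^q}$. In this case take
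\[
h_j(\tau)=M^{-1/q}\sum_{l=1}^My_{j+l}e^{-2\pi i4^l\tau}.
\]
In both cases the operators $\langle\cdot,x^*\rangle h_j(\tau)$ have $\cR$-bound $\lesssim1$. For $q>2$ this is because $\ell^q$ has type $2$.

Choose $\hat\phi\in C_c^\infty((1,3))$ with $\sum_{\nu\in\IZ}\hat\phi(\cdot+\nu)=1$. Then $\phi(0)=1$, and $\phi$ vanishes at all other integers. Put $\Phi(x)=\phi(x_1)\cdots\phi(x_n)$ and
\[
K(x)=\sum_{0\le j\le2N}4^{-jn}\sum_\nu\nu^{-n}y_{j,\nu}\Phi(4^{-j}x-\nu e_1).
\]
Then $\hat K(\xi)=\sum_j\hat\Phi(4^j\xi)H_j(4^j\xi_1)$, where the terms have disjoint supports and $H_j^{(n)}=(-2\pi i)^nh_j$. The lower derivatives of $H_j$ are periodic convolutions of $h_j$ with fixed bounded functions. Since $\cR$-bounds pass to closed absolutely convex hulls, (a) follows.

For (b) we use $\sum_{\nu\ne0}|\nu|^{-n}(|\Phi|+|\nabla\Phi|)(z-\nu e_1)\lesssim(1+|z|)^{-n}$. At $x=4^ke_1$, a generation $j\le k$ contributes exactly $4^{-kn}y_{j,4^{k-j}}$. These terms add up to $M^{1/q'}4^{-kn}y_k$. The generations $j>k$ contribute $O(M^{-1/q}4^{-kn})$.

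On $2B_k$, a generation $j\ge k-M$ contributes $O(M^{-1/q}4^{-j}4^{-kn})$ to $\nabla K$. If $j<k-M$, then $|4^{-j}x-\nu e_1|\gtrsim4^{k-j}$ for all frequencies $\nu$ of $h_j$. By the rapid decay of $\nabla\Phi$, these generations together contribute $O(M^{-1/q}4^{-k(n+1)})$. So $\|\nabla K\|\lesssim M^{-1/q}4^{M-k}4^{-kn}$ on $2B_k$. This ball has radius $4^{k-M}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to treat large $A$ and to find $m,\omega$ with $\|m\|_{\fM(\cC_n)}\lesssim1$ and $[\omega]_{\cA_p(\cC_n)}\lesssim A$.

First let $\cC_n=\cQ_n$, and take $\omega$ and $m$ from the two lemmas. Let $f_0$ be the multiple of $\sigma\one_{\{|x|<1/2,\,x_1<0\}}$ with integral one. On this half-ball $\sigma=|x|^{-n(1-1/N)}$, so $\|f_0\|_{L^p_\omega}\eqsim N^{-1/p'}$. Put $f=f_0x_0$, where $\|x_0\|=\langle x_0,x^*\rangle=1$. Then $T_mf=K*f_0$. By Lemma \ref{lem:symbol}(b), for large $M$, we have $\|T_mf\|\gtrsim M^{1/q'}4^{-kn}$ on $B_k$. There are $\gtrsim N$ disjoint balls $B_k$, so Lemma \ref{lem:weight} gives
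\[
\|T_m\|_{L^p_\omega\to L^p_\omega}\gtrsim M^{1/q'}N^{1/p}N^{1/p'}\eqsim A^{\frac1{p-1}+\frac\mu{q_Y'}}.
\]

For $\cC_n=\cR_n$ start from this example $(m_1,v)$ in dimension one. Let $\zeta\in C_c^\infty(\IR^{n-1})$ equal one near the origin, and put
\[
m(\xi)=m_1(\xi_1)\zeta(\xi_2/\xi_1,\dots,\xi_n/\xi_1),\qquad\omega(x)=v(x_1).
\]
Then $\|m\|_{\fM(\cR_n)}\lesssim1$ and $[\omega]_{\cA_p(\cR_n)}\lesssim A$. If $\hat\varphi$ is supported sufficiently close to the origin, then $T_m(f\otimes\varphi)=T_{m_1}f\otimes\varphi$. So the same lower bound holds.

Finally, apply what we have proved to $(Y^*,X^*,p')$, with $A^{1/(p-1)}$ in place of $A$, and take adjoints. Since $q_{X^*}'=t_X$ by (U4), this gives the lower bound $A^{1+\mu/t_X}$. The larger of the two bounds is $A^{\alpha(p,t_X,q_Y)}$.
\end{proof}

\begin{remark}
The symbols in Theorem \ref{thm:upper} form a Banach space. By the uniform boundedness principle, for each $\alpha'<\alpha(p,t_X,q_Y)$ there is a single such symbol for which no estimate $\|T_m\|_{L^p_\omega\to L^p_\omega}\le C_m[\omega]_{\cA_p(\cC_n)}^{\alpha'}$ holds.
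\end{remark}

\end{document}
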